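\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SEXP}{\#\mathrm{EXP}}
\newcommand{\SE}{\#\mathrm{E}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Counting Square Tilings with Two Tiles Is \texorpdfstring{$\SEXP$}{\#EXP}-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question about a hard tiling problem is how few tiles it needs. Chen and Xie proved that counting translation-only tilings of the $n\times n$ square, with $n$ in binary, is $\SEXP$-complete under metric reductions for one fixed, very large family of polyominoes. We prove that two tiles suffice: the horizontal domino and one tile whose cells are connected through edges or corners. The number two is optimal. When all tiles must be edge-connected, we prove that three suffice, all simply connected and one of them again the domino. The proofs store a computation in small displacements of large tiles, use the parity of domino rows to force neighbouring tiles to exist, and recover the number of accepting paths by one integer division.
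\end{abstract}

\section{Introduction}

A tiling problem can hold information in the region, in the number of tile types, and in the shapes of the tiles. Hardness results become sharper as these resources are withdrawn. For counting, the region can be reduced to a square, which is described by one integer. This paper asks how far the number of tile types can then be reduced.

For a fixed finite family $T$ of tiles, that is, of finite subsets of $\Z^2$, let $g_T(n)$ count the tilings of the $n\times n$ square by translates of members of $T$. Pak \cite[Conjecture~1.7]{Pak} conjectured that $g_T$ is $\SEXP$-complete for some $T$, although the existence of a tiling can always be decided in time $O(\log n)$ \cite[Theorem~1.9]{Pak}. Chen and Xie \cite{CX} proved the conjecture under metric reductions, with connected polyominoes. Their family has a separate piece for each Wang tile of a universal construction and each choice of interface labels. It is therefore enormous, and its large pieces have holes. They list its simplification as a direction for further work.

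For decision problems, the number of tiles has been studied closely. Golomb \cite{Golomb} simulated Wang tiles by polyominoes, and Ollinger \cite{Ollinger} showed that a bounded number of polyominoes makes tiling the plane undecidable. Under translations, Kim \cite{Kim} reached five polyominoes, Stade \cite{Stade} four polygons, and Yang and Shen \cite{YS} two disconnected tiles. With rotations, Demaine and Langerman \cite{DL} reached one disconnected tile. Yang \cite{Yang} proved that it is undecidable whether a set of $19$ polyominoes tiles some rectangle. These results concern the existence of a tiling. We know of no earlier result of this kind for counting the tilings of a square.

Our main theorem determines the least number of tiles in Pak's problem. Write $D=\{(0,0),(1,0)\}$ for the horizontal domino, and call a tile \emph{corner-connected} if its cells are connected through shared edges or corners.

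\begin{thm}[Main theorem]\label{thm:two}
There is a corner-connected tile $Q$ such that $g_{\{Q,D\}}$, with input in binary, is $\SEXP$-complete under polynomial-time metric reductions. No family consisting of a single tile has this property.
\end{thm}

The tile $Q$ is not edge-connected. One more tile removes this defect, and gives a direct strengthening of \cite[Theorem~1.1]{CX}.

\begin{thm}[Three polyominoes]\label{thm:three}
There are simply connected polyominoes $A$ and $B$ such that $g_{\{A,B,D\}}$, with input in binary, is $\SEXP$-complete under polynomial-time metric reductions.
\end{thm}

Both functions belong to $\SE$. We do not settle whether two edge-connected tiles suffice.

The constructions share one mechanism. Large tiles carry \emph{keys}, which are out of step with the dominoes and must therefore lie in \emph{sockets} of other large tiles. Each large tile is displaced slightly from a lattice point, and the displacement encodes a symbol. The keys force these symbols to form complete square computation tableaux, while the dominoes fill all remaining space in exactly one way. A tableau receives a weight that is exponential in its area, so the tilings with one tableau of maximal size outweigh all others by enough to permit an exact division.

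Isolating a count by division, and charging competing configurations for their internal boundaries, are the ideas of Chen and Xie. Storing a Wang tile in the relative position of two large pieces goes back to Ollinger, and small filler tiles that enforce contact rules appear in \cite{Kim,Stade}. Keeping constraints apart in different residue classes of one tile follows Greenfeld and Tao \cite{GT} and Yang and Shen \cite{YS}. The counter that reads the side length is in the style of Gottesman and Irani \cite{GI}. What has to be added is a simulation with few tiles that ends at a straight boundary and preserves exact multiplicities. All proofs are self-contained.

\section{Preliminaries}\label{sec:prelim}

The cell $(x,y)\in\Z^2$ is identified with $[x,x+1)\times[y,y+1)$. A \emph{tile} is a nonempty finite set of cells. It is a \emph{polyomino} if it is edge-connected, and a \emph{simply connected} one if its complement is edge-connected as well. Tiles may only be translated. A \emph{run} of a tile is a maximal horizontal interval of its cells.

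The class $\SEXP$ consists of the functions that count accepting paths of nondeterministic machines running in time $2^{\operatorname{poly}(\ell)}$ on inputs of length $\ell$. For $\SE$ the time bound is $2^{O(\ell)}$. A \emph{metric reduction} \cite{Krentel} from $f$ to $g$ is a pair of polynomial-time maps $\alpha,\beta$ with $f(x)=\beta(x,g(\alpha(x)))$, where integers are written in binary. Malformed inputs have value zero.

\begin{prop}\label{prop:easy}
For every finite family $T$, the function $g_T$ lies in $\SE$. If $|T|=1$, then $g_T$ is not $\SEXP$-hard under metric reductions.
\end{prop}

\begin{proof}
For membership (see also \cite[Proposition~2.1]{CX}), guess for each cell of the square which cell of which tile covers it, and check consistency in time $n^{O(1)}$.

With one tile, the lexicographically first uncovered cell always determines the next placement, so $g_T\le1$. A function that reduces to $g_T$ then has values of polynomial length. The function $x\mapsto2^{2^{|x|}}$ lies in $\SEXP$ and does not.
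\end{proof}

\subsection{Proof strategy}

Section~\ref{sec:pictures} constructs local rules whose solutions are square arrays, and whose number $\pi(m)$ of solutions of side $m$ is hard to compute. For each of the two families $T$ we then find positive integers $p,c,\nu$ and $s\ge2$ such that, for all $m\ge2$,
\begin{equation}\label{eq:main}
 g_T(pm+c)=\nu\,s^{(m-1)^2}\pi(m)+J(m),\qquad 0\le J(m)<s^{(m-1)^2}.
\end{equation}
Section~\ref{sec:isolation} gives the estimate for $J(m)$ in an abstract form, and Section~\ref{sec:keys} describes keys and sockets. Sections~\ref{sec:two} and~\ref{sec:three} prove \eqref{eq:main} for the two families, independently of each other. Section~\ref{sec:complete} derives the theorems.

\section{Encoding the Computation in Square Pictures}\label{sec:pictures}

We use a variant of local picture languages \cite{GR} in which every symbol records whether it lies on the boundary. This lets a finite assembly close up without help from the walls of the square.

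A \emph{direction} is one of $\pm(1,0),\pm(0,1)$. A \emph{picture system} consists of a finite alphabet $\Sigma$, a \emph{class} $\cl(a)\in(\Z/4\Z)^2$ and a set $\partial a$ of directions (the \emph{flags}) for each $a\in\Sigma$, and a relation $a\to_e b$ for each direction $e$, subject to the following conditions.
\begin{enumerate}[label=(P\arabic*)]
\item If $a\to_e b$, then $b\to_{-e}a$, $e\notin\partial a$, $\cl(b)=\cl(a)+e$, and $a,b$ have the same flags perpendicular to $e$.
\item A west flag forces the first coordinate of the class to be $0$, and an east flag forces it to be $3$. South and north flags do the same for the second coordinate.
\end{enumerate}
A \emph{picture} is a rectangular array of symbols in which $a\to_e b$ whenever $b$ is the neighbour of $a$ in direction $e$, and in which $e\in\partial a$ exactly when $a$ has no neighbour in direction $e$.

\begin{lem}[Closed assemblies]\label{lem:closed}
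Let $p\ge1$, and let $\varphi$ map a finite subset of $\Z^2$ to $\Sigma$. Suppose that for every $z$ in the domain and every direction $e\notin\partial\varphi(z)$, the point $z+pe$ is in the domain and $\varphi(z)\to_e\varphi(z+pe)$. Then the domain splits into rectangular arrays of spacing $p$, on each of which $\varphi$ is a picture.
\end{lem}

\begin{proof}
Join $z$ to $z+pe$ when $e\notin\partial\varphi(z)$. By (P1) this relation is symmetric. The horizontal joins split the domain into rows, each running from a west flag to an east flag. All symbols of a row have the same north and south flags. If they lack the north flag, their northern neighbours exist and repeat their west and east flags, so these neighbours form exactly one row. The same holds to the south. Hence the rows stack into pictures.
\end{proof}

\begin{thm}[Computation in pictures]\label{thm:pictures}
For every $K\ge3$ there are a picture system and a constant $R\ge1$ with the following properties.
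\begin{enumerate}
\item Every picture is a square of side at least $K$, and the number $\pi(k)$ of pictures of side $k$ is at most $R^k$.
\item All pictures have the same southwest symbol $a_{\mathrm{SW}}$ and the same northeast symbol $a_{\mathrm{NE}}$.
\item For every $f\in\SEXP$ there is a polynomial-time map $x\mapsto m(x)\ge K$, with output in binary, such that $\pi(m(x))=f(x)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a nondeterministic machine $\mathcal U$ with one one-way infinite tape that acts as follows. It skips two input bits, reads a self-delimiting description of a machine $\mathcal M$ and a word $x$, ignores the rest of the input, and simulates $\mathcal M$ on $x$ with polynomial overhead. Each choice of $\mathcal M$ is made by exactly one sequence of binary choices, unused sequences reject, and all other work is deterministic. Thus accepting paths are preserved bijectively. An accepting configuration has a single move, which leaves it unchanged.

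A \emph{tableau} is a rectangular array with both sides at least $K$ and with three tracks.
\begin{itemize}
\item On the first track, a cell is marked if and only if it is the southwest corner or its southwest neighbour is marked. The northeast corner must be marked. The array is thus a square, say of side $\ell$.
\item On the second track, the $j$th row from the top holds $j$ in binary, least significant bit first, together with the carries of the increment.
\item On the third track, each row holds a configuration of $\mathcal U$ and the move to be made. The bottom row is the initial configuration on the bottom row of the second track, each further row results from the one below, and the top row is accepting.
\end{itemize}
The head cannot leave the array in $\ell-1$ steps. So tableaux of side $\ell$ correspond to accepting paths of length $\ell-1$ on the digits of $\ell$, and there are $2^{O(\ell)}$ of them.

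All these conditions can be checked on neighbourhoods of radius $K$. Replace each cell by its class and a record of that neighbourhood, in which positions outside the array are marked as such. Allow only records that pass the checks and whose unmarked positions form a rectangle containing the centre. Surround the array by a frame of symbols that consist only of a class and a nonempty set of flags. Require neighbouring records to agree on their overlap, and require a record to mark an adjacent position exactly when a frame symbol stands there. Following monotone paths shows that every record is then truthful. Pictures of side $k$ therefore correspond bijectively to tableaux of side $k-2$ when $4\mid k$, and there are no other pictures. This proves the first two assertions.

Let $\mathcal M$ be a machine for $f$. Let $\ell$ have the following binary digits, from the least significant: $0$, $1$, the description of $(\mathcal M,x)$, $j$ zeros, and $1$. For a suitable $j$ polynomial in $|x|$, we have $\ell\ge K$ and $\ell-1$ exceeds the simulation time. Since $\ell\equiv2\pmod4$, we may take $m(x)=\ell+2$.
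\end{proof}

\section{Square Dissections of the Macrogrid}\label{sec:isolation}

A tiling will contain an arbitrary number of pictures, in unrelated positions. The next estimate shows that all of these configurations are negligible unless one picture has the largest possible size.

Let $p$ be a positive even integer. A \emph{block} of size $k$ is a set $z+p\{0,\dots,k-1\}^2$ with $z\in\Z^2$. Two blocks are \emph{separated} if their $\ell_\infty$-distance exceeds $p/2$.

\begin{thm}[Numerical isolation]\label{thm:isolation}
Let $m\ge2$, $s\ge2^{40}$ and $C,K\ge1$, and suppose that
\begin{equation}\label{eq:large}
 p^2C^k\le s^{k/40}\qquad\text{for all }k\ge K.
\end{equation}
Let each element of a finite set $\mathcal A$ be assigned a possibly empty family of pairwise separated blocks of size at least $K$, all lying in one fixed square of side less than $(m-\frac12)p$. Suppose that a family with sizes $k_1,k_2,\dots$ is assigned to at most $\prod_i C^{k_i}s^{(k_i-1)^2}$ elements. Then a family that contains a block of size $m$ contains no other block, and fewer than $s^{(m-1)^2}$ elements of $\mathcal A$ have no block of size $m$.
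\end{thm}

\begin{proof}
Associate with a block the square $z+[0,(k-\frac12)p)^2$. If two such squares meet, then in each coordinate one of them starts within the other, hence within $p/2$ of a coordinate of the other block. So the squares of separated blocks are disjoint. All of them lie in a fixed half-open square of side less than $mp$. Choose a translate of $\frac p2\Z^2$ that meets this square in a $\mu\times\mu$ grid, where $\mu=2m-1$.

The square of a block contains a $t\times t$ subgrid, with $t=2k-1$. A block of size $m$ takes the whole grid, which proves the first assertion. For any other family, add unit squares to obtain a dissection of the grid into at least two squares. If their sides are $t_1,t_2,\dots$, put
\[
 E=\sum_i(2t_i-1),\qquad\text{so that}\qquad\sum_i(t_i-1)^2=\mu^2-E.
\]

Distribute each term of $E$ equally among the rows of its square, so that each row receives $2-1/t_i\ge1$ from it. A row that meets three or more squares receives at least $3$. A row that meets exactly two has one of side at least $\mu/2$, and receives at least $3-2/\mu$. Hence $E\ge3\mu-2$. A dissection is determined by its sides listed in the row-major order of the lower left corners. So at most $2^E$ dissections have a given value of $E$.

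Put $\sigma=s^{1/4}\ge2^{10}$. A subgrid determines $z$ up to $p^2/4$ choices. By \eqref{eq:large}, a square of side $t$ therefore contributes a factor at most $\sigma^{(t-1)^2+(2t-1)/10}$ to the number of elements with a given dissection. For $t=1$ this bound includes the possibility that the square was added. Since $2^E\le\sigma^{E/10}$ and $\mu\ge3$, the number of elements in question is at most
\[
 \sum_{E\ge3\mu-2}\sigma^{\mu^2-0.8E}\le2\sigma^{\mu^2-2.4\mu+1.6}<\sigma^{(\mu-1)^2}=s^{(m-1)^2}.\qedhere
\]
\end{proof}

\section{Keys, Sockets and Dominoes}\label{sec:keys}

Disjointness can only forbid a neighbour. To require one, we use pairs of cells that are out of step with the dominoes.

A \emph{brick} is a set $[2i,2i+2)\times[y,y+1)$ with $i,y\in\Z$. An \emph{upward key} of type $j\in\{1,2,3,4\}$ at $(x,y)$, with $x$ even, consists of
\[
 \text{a \emph{neck} }[x+1,x+3)\times[y,y+1)
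 \quad\text{and a \emph{head} }[x+2-2j,\,x+12-2j)\times[y+1,y+2).
\]
A \emph{downward key} is its mirror image in the horizontal line at height $y$. The neck of a key of a tile must be a run of that tile, and must stand on a run of more than ten cells on the side opposite the head.

A \emph{socket} is made by deleting the cells of a key from a solid rectangle, with the neck on the upper or lower face. The deleted head must be enclosed except at the neck, and at least three cells must remain on either side of the neck. A tile with keys and sockets is \emph{keyed} if it has a run of more than two cells, and becomes a union of bricks when its key necks are deleted and its socket necks are filled.

An \emph{arrangement} of keyed tiles is a set of pairwise disjoint translates in which every translation vector has even first coordinate and every key exactly fills a socket.

\begin{lem}[Domino parity]\label{lem:parity}
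Let $n$ be even and let $T$ be a family of keyed tiles. Deleting the dominoes is a bijection from the tilings of $[0,n)^2$ by $T\cup\{D\}$ to the arrangements of tiles from $T$ inside $[0,n)^2$.
\end{lem}

\begin{proof}
Consider a tiling. Every run of every piece has length at least two. So each socket neck is filled by a single run of length two, and such a run does not border a socket neck of its own piece. Discard these runs, and add each socket neck to the tile that owns the socket. Every row is now partitioned into intervals of even length, so all of the intervals start at even coordinates.

A run of more than two cells is not discarded, and its interval starts at an even coordinate in the frame of its tile. Hence the translation vector of each keyed tile has even first coordinate. Key necks then start at odd coordinates, so they were discarded and lie in socket necks. One of the two runs next to the key neck now lies in the enclosed part of the socket, which has length ten. This run must be the head, and it fills that part exactly.

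Conversely, take an arrangement and put a domino in each empty socket neck. The covered set is a union of bricks, so dominoes can fill the rest. A region has at most one tiling by $D$.
\end{proof}

\section{The Two-Tile Construction}\label{sec:two}

Each cell of a picture is represented by one copy of $Q$, displaced horizontally according to its symbol. We first list the required and forbidden differences between copies, then build a tile that enforces the lists, and finally classify its arrangements.

\subsection{Required and forbidden differences}

Take the system of Theorem~\ref{thm:pictures} with $K=2400$, and a large integer $s$. Attach an arbitrary label from $\{1,\dots,s\}$ to every symbol that has neither an east nor a south flag. The new system has $s^{(k-1)^2}\pi(k)$ pictures of side $k$, and still has fixed symbols $a_{\mathrm{SW}},a_{\mathrm{NE}}$. In this section $\Sigma$ denotes its alphabet. Identify $\Sigma$ with $\{1,\dots,M\}$, where $M=O(s)$, so that $a_{\mathrm{SW}}=1$ and $a_{\mathrm{NE}}=M$. Put
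\[
 o(a)=a+4M^2a^2+16M^4a^3,\qquad \rho=o(M),\qquad\lambda=100\rho,\qquad \Delta=o(\Sigma)-o(\Sigma).
\]
A sum of three values of $o$ determines the first three power sums of the arguments, and hence their multiset. In particular,
\begin{equation}\label{eq:sidon}
 o(a)+o(b)-o(c)-o(d)\in\Delta\quad\Longrightarrow\quad\{a,b\}\cap\{c,d\}\ne\varnothing.
\end{equation}
For $a\to_e b$ define $\pr ab=\lambda e+(o(b)-o(a),0)$. This vector determines $a$ and $b$, and $\pr ba=-\pr ab$.

We assign four directions to each symbol. Let $d_1(a)$ be east if the first coordinate of $\cl(a)$ is even, and west otherwise. Let $d_2(a)$ be north if the second coordinate is even, and south otherwise. Put
\[
 d_3(a)=\begin{cases}d_2(a),&a\text{ has a west or east flag},\\-d_1(a),&\text{otherwise},\end{cases}
 \qquad
 d_4(a)=\begin{cases}d_1(a),&a\text{ has a south or north flag},\\-d_2(a),&\text{otherwise}.\end{cases}
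\]
By (P1) and (P2), the $d_j(a)$ are exactly the directions not in $\partial a$, and $a\to_{d_j(a)}b$ implies $d_j(b)=-d_j(a)$. Thus each $d_j$ defines a perfect matching of the cells of any picture. The required and forbidden differences are
\begin{align*}
 S_j&=\{\pr ab: a\to_{d_j(a)}b\}\qquad(1\le j\le4),\\
 F&=\{\lambda e+(\delta,0): e\in\Z^2,\ 1\le\|e\|_1\le3,\ \delta\in\Z\setminus\Delta,\ |\delta|\le3\rho\}.
\end{align*}
All five sets are symmetric under negation.

\subsection{The tile}

Let $\Omega$ consist of the points of $\Z^2\cap[-4\lambda,4\lambda]^2$ with a coordinate divisible by $\lambda$, together with $\{\lambda/2\}\times\{0,\dots,\lambda/2\}$. It is connected by unit steps and contains $0$, $F$ and all $S_j$. Number its points by $i\colon\Omega\to\{1,\dots,|\Omega|\}$ in decreasing lexicographic order, and put
\[
 q=1000(|\Omega|+|F|+4),\qquad p=\lambda q.
\]
Then $p=O(\rho^2)=O(s^{14})$. Fix $s\ge2^{40}$ so large that $p^2\le s^{30}$ and $2R\le s^{1/80}$. Condition \eqref{eq:large} then holds with $C=2R$ and $K=2400$.

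Colour the brick $[2i,2i+2)\times[y,y+1)$ black if $i+y$ is even, and white otherwise. Translations by $q\Z^2$ preserve the colours. The black bricks of a strip of height two form a corner-connected set, as do the white bricks of a strip two bricks wide. Where two such strips cross, the two sets touch without overlapping. The tile $Q$ is the union of three kinds of parts.
\begin{enumerate}
\item The \emph{core} is $[p/10,9p/10)^2$.
\item For each $w\in\Omega$, with $z_w=qw+(8i(w),8i(w))$, there are two \emph{threads}: the black bricks of $z_w+[0,q)\times[0,2)$ and the white bricks of $z_w+[0,4)\times[0,q)$.
\item There are \emph{gadgets} numbered $g=1,\dots,4+|F|$, with base points $b_g=(q/2+100g,q/2)$. A \emph{plate} is $[-20,20)\times[0,3)$ together with a stub, the white bricks of $[16,20)\times[-q/2,0)$. A \emph{key piece} is an upward key at the origin, standing on $[-6,10)\times[-1,0)$, together with a stub, the white bricks of $[0,4)\times[-q/2,0)$.

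Gadget $j\le4$ has a key piece of type $j$ at $b_j$ and, for each $w\in S_j$, a plate at $b_j-qw$ with a socket of type $j$ at its origin. The other gadgets correspond to the elements $w\in F$, and each has two plain plates, at $b_g$ and $b_g+qw$.
\end{enumerate}

\begin{lem}\label{lem:Q}
The tile $Q$ is keyed and corner-connected, and has the following properties.
\begin{enumerate}
\item The key of type $j$ of $Q$ fills a socket of $Q+v$ if and only if $v\in qS_j$.
\item If $w\in F$, then $Q$ overlaps $Q+qw$.
\item Let $w=\lambda e+(\delta,0)$, with $e\in\Z^2\setminus\{0\}$ and $\delta$ an integer with $|\delta|\le\rho$. If $w$ lies neither in $F$ nor in any $S_j-S_j$, then $Q$ and $Q+qw$ are disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
The index $i$ decreases to the east and to the north. So the threads of $w$ touch each other and cross a thread of $w+(1,0)$ and of $w+(0,1)$, whenever these points are in $\Omega$. The threads of $(\lambda/2,\lambda/2)$ lie in the core. A gadget piece at $b_g+qw$ has a stub that crosses the horizontal thread of $w$. Hence $Q$ is corner-connected.

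Reduce coordinates modulo $q$. Distinct horizontal threads use distinct rows, and these rows contain no gadget cells except white stubs. Distinct vertical threads and distinct gadgets all use distinct columns. In particular, threads do not interfere with keys or sockets, and $Q$ is keyed. Assertions 1 and 2 follow from the placement of the gadgets.

In assertion 3 the cores lie in different cells of the grid $p\Z^2$, up to a shift of at most $p/100$. All other parts stay within $p/20$ of the grid lines or within the cell of their own core. So neither core meets the other copy. By the preceding paragraph, any other overlap is between a thread and its own translate, or between two pieces of one gadget. The first is impossible, because threads have length $q$. Two pieces of one gadget can overlap only if their origins coincide, and a key piece is disjoint from a socketed plate with the same origin. Two plates have the same origin only if $w\in F$ or $w\in S_j-S_j$.
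\end{proof}

\subsection{Arrangements}

Given a picture $(a_{xy})$ and a point $z$ with even first coordinate, the \emph{direct realization} consists of copies of $Q$ at the points $z+p(x,y)+q(o(a_{xy}),0)$. The \emph{reversed realization} uses copies of $Q$ at the negatives of these points. Its \emph{block} is $\{z+p(x,y)\}$ in the first case and the negative of this set in the second.

\begin{lem}[Rigidity]\label{lem:rigid}
Every realization is an arrangement. Every arrangement is a disjoint union of realizations with pairwise separated blocks. A realization determines its picture and whether it is direct or reversed.
\end{lem}

\begin{proof}
In a direct realization, the neighbour in direction $d_j(a)$ of a copy with symbol $a$ receives its key of type $j$. Two copies differ by $qw$, where $w=\lambda e+(\delta,0)$ with $e\ne0$ and $\delta\in\Delta$. So $w\notin F$. Suppose that $w=\pr ab-\pr{a'}{b'}$ with both terms in $S_j$. By \eqref{eq:sidon}, $a=a'$ or $b=b'$. In either case $d_j(a)=d_j(a')$, whence $e=0$, a contradiction. The copies are therefore disjoint by Lemma~\ref{lem:Q}. Since all the lists are symmetric, the same holds for reversed realizations.

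Now take any arrangement, and identify copies with their positions. Say that $u$ has a \emph{bond} of type $(a,b)$ to $u'$ if $u'-u=q\pr ab$ and $\pr ab$ lies in some $S_j$. Then $u'$ has a bond of type $(b,a)$ to $u$. Every copy has a bond from each $S_j$, and so has at least two bonds. Distinct bonds at $u$ have distinct directions, because the cores are disjoint.

Let $(a,b)$ and $(a',b')$ be the types of two bonds at $u$. The difference of their far ends is not in $qF$, so $o(b')+o(a)-o(a')-o(b)\in\Delta$. By \eqref{eq:sidon}, either $a=a'$ or $b=b'$, and not both. Pairs that agree two by two in one entry all agree in the same entry. Call $u$ \emph{direct} if all its bond types have the same first entry, and \emph{reversed} if they have the same second entry.

Suppose that a direct $u$ has a bond of type $(a,b)$ to a reversed $u'$. Then $u$ has another bond of type $(a,c)$, and $u'$ has another bond of type $(d,a)$, where $c,d\notin\{a,b\}$. The far ends of these two bonds differ by $q(\lambda e+(\delta,0))$. Here $e$ is a sum of three directions, so that $1\le\|e\|_1\le3$, and $\delta=o(a)+o(b)-o(c)-o(d)$. By \eqref{eq:sidon} this vector is in $qF$, which is impossible. Hence each component of the bond graph is entirely direct or entirely reversed.

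In a direct component, let $a$ be the common first entry at $u$, and put $\varphi(u-q(o(a),0))=a$. The bond from $S_j$ supplies a compatible neighbour in direction $d_j(a)$, so Lemma~\ref{lem:closed} applies. The component is thus a direct realization. Negating all positions turns a reversed component into a direct one. The bond types recover the picture and the kind of realization. Finally, the cores have side $0.8p$, and each copy is within $p/100$ of its block point, so the blocks are separated.
\end{proof}

\begin{thm}[Counting identity for two tiles]\label{thm:count-two}
The family $\{Q,D\}$ satisfies \eqref{eq:main} with $c=7p+p/10$ and some $\nu\ge1$.
\end{thm}

\begin{proof}
Let $n=pm+c$, which is even. By Lemma~\ref{lem:parity} we must count arrangements in $[0,n)^2$. The width and height of $Q$ lie between $8p$ and $8p+2q$. So all block points lie in a fixed square of side at most $(m-1)p+p/10+p/50$. A block of size $k$ has at most $2R^ks^{(k-1)^2}$ realizations. By Lemma~\ref{lem:rigid} and Theorem~\ref{thm:isolation}, fewer than $s^{(m-1)^2}$ arrangements have no block of size $m$.

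Each remaining arrangement is a single realization of a picture of side $m$. The horizontal extremes of its positions are attained by $a_{\mathrm{SW}}$ and $a_{\mathrm{NE}}$, since these symbols minimize and maximize $o$. The positions therefore span a rectangle of width $(m-1)p+q(o(M)-o(1))$ and height $(m-1)p$. The number of translates that fit in the square is positive, and depends neither on the picture nor on $m$. Let $\nu$ be twice this number.
\end{proof}

\section{The Three-Polyomino Construction}\label{sec:three}

Edge-connected tiles cannot cross at corners, so the constraints must now be laid out in the plane. A \emph{board} $A$ represents a cell of a picture. A \emph{pin} $B$ sits at each vertex of the grid, and its displacement encodes the $2\times2$ window around that vertex. Further pins inside each board supply the weight.

\subsection{Windows}

Take the unlabelled system of Theorem~\ref{thm:pictures} with $K=3$. Number the northwest, southwest, southeast and northeast cells at a vertex by $1,2,3,4$. A \emph{window} is a tuple $\theta=(\theta_1,\dots,\theta_4)$ over $\Sigma\cup\{\#\}$ that has either one symbol, two adjacent symbols, or four symbols. Adjacent symbols must be related by the appropriate $\to_e$, and a symbol adjacent to a $\#$ must have the flag pointing to it. The symbols of a window are distinct, since their classes are.

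A window with four symbols is \emph{interior}. The \emph{leader} of any other window is the first of the positions $1,4,2,3$, in this order, that holds a symbol. Let $\Theta$ be the set of windows. Each window has a shift $\sh(\theta)$, given in Table~\ref{tab:shifts}.

Let $o$ assign distinct powers of ten, all at least $100$, to the elements of $\Sigma\cup\Theta$. Among the symbols, let $a_{\mathrm{SW}}$ have the least value and $a_{\mathrm{NE}}$ the greatest. Put
\[
 U=10\max o,\qquad P=110r+300,\qquad p=PU,\qquad s=2^{r+1}-1,\qquad C=R|\Theta|^4.
\]
Only $P,p,s$ depend on $r$. Fix $r\ge40$ so large that \eqref{eq:large} holds for all $k\ge1$.

\subsection{The board and the pin}

Rectangles and key positions in this subsection are given in units of $U$. Before sockets and holes are cut, the board $A$ is the union of the following parts:
\[
\begin{array}{ll@{\qquad}ll}
\text{foot}&[7,P-7)\times[0,1),&\text{pillar}&[80,220)\times[1,3),\\
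\text{left tongue}&[-99,P-101)\times[3,4),&\text{right tongue}&[101,P+99)\times[4,5),\\
\text{body}&[1,P-1)\times[5,P),&\text{posts}&\bigl([1,5)\cup[P-5,P-1)\bigr)\times[P,P+1).
\end{array}
\]
It has upward \emph{corner keys} of types $1,2,3,4$ at
\[
 (P-9,1),\qquad(P-3,P+1),\qquad(3,P+1),\qquad(9,1),
\]
and upward \emph{chain keys} of type $1$ at $(P-9-110i,1)$ for $1\le i\le r$.

The board also has two pegs. The \emph{east peg} is one brick with lower left corner $(P+50,5)$. The \emph{north peg} is one brick wide and two units high, with lower left corner $(150,P)$. For all distinct $a,b\in\Sigma$, cut holes of the same two shapes at $(50,5)$ and $(150,0)$ respectively, moved to the right by $o(a)-o(b)$ cells. Call two boards \emph{locked} if their positions differ by
\begin{equation}\label{eq:lock}
 pe+(o(b)-o(a),0),\qquad e\in\{(1,0),(0,1)\},\quad a\ne b.
\end{equation}
If two disjoint boards differ by $pe+(\delta,0)$ with $|\delta|<U$, then a peg must lie in a hole, so they are locked.

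The pin $B$ is the union of a \emph{stem} $[-30,30)\times[1,2)$ and a \emph{bar} $[-50,50)\times[2,3)$. It has downward keys of types $1,2,3,4$ at $(-8,1)$, $(-2,1)$, $(2,1)$, $(8,1)$.

A board at the origin is in position $d$ at the vertex $c_d$, where, in cells, $c_1=(p,0)$, $c_2=(p,p)$, $c_3=(0,p)$ and $c_4=(0,0)$. For $\theta_d\ne\#$ define
\[
 v(\theta,d)=c_d+U\sh(\theta)+(o(\theta)-o(\theta_d),0).
\]
This is the intended position of a pin relative to the board. The \emph{fine offset} $o(\theta)-o(\theta_d)$ is a multiple of $100$, is less than $U/10$ in absolute value, and determines $\theta$ and $d$. Sockets are cut as follows.
\begin{enumerate}[label=(S\arabic*)]
\item For each $(\theta,d)$ with $\theta_d\ne\#$, the pin has the socket that receives corner key $d$ when the pin is at $v(\theta,d)$.
\item For each interior $\theta$ and each $d$, the board has the socket that receives key $d$ of a pin at $v(\theta,d)$.
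\item For each $\theta$ with leader $d$, the board has the sockets that receive all four keys of a pin at $v(\theta,d)$.
\item Fix two interior windows and one window with leader $1$. For each of these three $\theta$ and each $1\le i\le r$, the board has the sockets that receive all four keys of a pin at $v(\theta,1)-(110iU,0)$.
\end{enumerate}

\begin{table}[ht]
\centering\small
\caption{Where the keys land, in units of $U$ and ignoring fine offsets. Pin keys are measured from the vertex, and corner keys from the centre of the pin.}\label{tab:shifts}
\smallskip
\begin{tabular}{llll}
\toprule
Window & $\sh(\theta)$ & Pin keys & Corner keys\\
\midrule
interior & $(0,0)$ & $-8,-2,2,8$: foot, post, post, foot & $-9,-3,3,9$: stem\\
leader $1$ & $(-20,0)$ & $-28,-22,-18,-12$: foot of board $1$ & $11,17,23,29$: stem\\
leader $4$ & $(20,0)$ & $12,18,22,28$: foot of board $4$ & $-29,-23,-17,-11$: stem\\
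leader $2$ & $(-40,-1)$ & $-48,-42,-38,-32$: top of body $2$ & $37,43$: bar\\
leader $3$ & $(40,-1)$ & $32,38,42,48$: top of body $3$ & $-43,-37$: bar\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:shifts} shows that every socket lies on an exposed horizontal face, at least $0.8$ units from the ends of that face and from every key on it. Two sockets on one face either have different positions in units of $U$ or have different fine offsets, so they are nearly $100$ cells apart or more. All sockets and holes open to the outside, and none of them cuts a part off. Hence $A$ and $B$ are keyed, simply connected polyominoes.

\subsection{Arrangements}

Fix an arrangement of boards and pins. Only pins have sockets for upward keys. So for a board at $u$ and each $d$, the pin that holds corner key $d$ is at $u+v(\theta,d)$ for a unique $\theta$. We say that the board \emph{reads} $\theta$ at corner $d$, with \emph{entry} $\theta_d$.

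\begin{lem}[Agreement]\label{lem:agree}
Let two boards be locked as in \eqref{eq:lock}. At each end of their common side they read the same window from the same pin. The entry of the western or southern board is $a$, and the entry of the other is $b$.
\end{lem}

\begin{proof}
Let the boards be at $u$ and $u'$, and let them read $\theta$ and $\theta'$ at the corners $d$ and $d'$ in question. For all five shifts, a pin at $u+v(\theta,d)$ contains the cells within distance $U/4$ of $u+c_d+(0,3U/2)$. The points $u+c_d$ and $u'+c_{d'}$ are less than $U/10$ apart. So the two pins overlap, and must be the same pin. Comparing its horizontal position modulo $U$ gives
\[
 o(\theta)+o(\theta'_{d'})+o(a)=o(\theta')+o(\theta_d)+o(b).
\]
There are no decimal carries, so $\theta=\theta'$ and $\{\theta_{d'},a\}=\{\theta_d,b\}$. Since $a\ne b$, we get $\theta_d=a$ and $\theta_{d'}=b$.
\end{proof}

\begin{lem}[Forcing]\label{lem:force}
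If a board reads an interior window $\theta$ from a pin, then four boards read $\theta$ from this pin, one in each position. Those in adjacent positions are locked.
\end{lem}

\begin{proof}
Let the given board be in position $d$. By (S2) it holds key $d$ of the pin. For $d'\ne d$, key $d'$ fills a socket of some board. If this socket came from (S3) or (S4), that board would hold all four keys. It would then be the given board, because two sockets around one key overlap. But the position of the pin relative to the given board is not one used in (S3) or (S4).

The socket therefore comes from (S2), and its board reads an interior window from this pin at corner $d'$. Boards in adjacent positions differ by $pe+(\delta,0)$ with $|\delta|<U/5$. They are locked, and Lemma~\ref{lem:agree} shows that they read the same window.
\end{proof}

\begin{lem}[Chains]\label{lem:chain}
Given the window that a board reads at corner $1$, the pins on its chain keys can be placed without overlapping one another or the corner pin in exactly $s$ ways if that window is interior, and in exactly one way otherwise.
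\end{lem}

\begin{proof}
A pin on the $i$th chain key is at $v(\theta,1)-(110iU,0)$ relative to the board, for some $\theta$ with $\theta_1\ne\#$. Its keys enter the foot, so $\theta$ is one of the three windows of (S4). Call a pin \emph{shifted} if its window has leader $1$.

List the corner pin and the chain pins from right to left. They have width $100$ units and nominal spacing $110$, and a shifted pin moves $20$ units to the left. So two of them overlap exactly when a shifted pin is immediately followed by an unshifted one. If the corner pin is shifted, all the chain pins must be. Otherwise the first $j$ chain pins are unshifted, for some $0\le j\le r$, with two choices each. This gives $\sum_{j=0}^r2^j=s$ placements.
\end{proof}

\begin{thm}[Counting identity for three polyominoes]\label{thm:count-three}
The family $\{A,B,D\}$ satisfies \eqref{eq:main} with $c=200U$ and some $\nu\ge1$.
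\end{thm}

\begin{proof}
Let $n=pm+c$, which is even. By Lemma~\ref{lem:parity} we must count arrangements in $[0,n)^2$.

\emph{Blocks.} Call a board \emph{bound} if it reads some interior window. By Lemmas~\ref{lem:force} and~\ref{lem:agree}, it then has the same entry at that corner and at the two adjacent corners. Hence all its interior readings have the same entry $a$, which we call its symbol. For a bound board at $u$, put $\varphi(u-(o(a),0))=a$. No point is used twice, because the bodies are disjoint.

We check the hypothesis of Lemma~\ref{lem:closed}. Let $e\notin\partial a$. If the board reads an interior window at an end of its side facing $e$, Lemma~\ref{lem:force} gives the required bound neighbour. Otherwise it reads one at an end of the opposite side. It is then locked to a neighbour in a direction perpendicular to $e$. By Lemma~\ref{lem:agree}, the window at the other end of their common side has entry $a$ and contains a second symbol in that direction. As $e\notin\partial a$, it also contains a symbol in direction $e$. It is therefore interior, and we are in the first case after all.

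The bound boards thus form pictures, which are squares, and each picture gives a block. Regard the position of each unbound board as a block of size one. The body of a board has both sides longer than $0.9p$, and each board is within $U/10$ of its block point. So the blocks are separated. The bounding box of $A$ is $[-99U,p+99U)\times[0,p+2U)$. Hence all block points lie in a fixed square of side at most $(m-1)p+199U$, which is less than $(m-\frac12)p$.

\emph{The upper bound.} Every pin has a key in some board. By (S1)--(S4), it then holds a corner key or a chain key of that board. So an arrangement is determined by its boards, their readings and their chains.

Consider a block of size $k>1$. There are at most $R^k$ choices for its picture. By Lemma~\ref{lem:agree}, the picture determines every reading except those at the four outer corners. These four are not interior, since the corner symbols are flagged. Exactly $(k-1)^2$ boards read an interior window at corner $1$. By Lemma~\ref{lem:chain}, the block has at most $C^ks^{(k-1)^2}$ completions. An unbound board has at most $|\Theta|^4\le C$. Theorem~\ref{thm:isolation}, applied with minimum size one, shows that fewer than $s^{(m-1)^2}$ arrangements have no block of size $m$.

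\emph{The main term.} Each remaining arrangement has boards exactly at the points $z+p(x,y)+(o(a_{xy}),0)$ for one picture of side $m$. At an outer corner where the board has position $d$, the window must have leader $d$. Otherwise Table~\ref{tab:shifts} places the keys of the pin where there is no board.

Conversely, choose a picture, a window with the correct leader at each outer corner, and chains as in Lemma~\ref{lem:chain}. Put a pin at every other vertex according to the window of the picture. By (S1)--(S4), all keys fill sockets. It remains to check disjointness, which we do in units of $U$.

Apart from pegs and keys, neighbouring boards have no common cells: in each row their parts are nominally two units apart. Their pegs lie in holes by \eqref{eq:lock}. A pin with shift $(0,0)$ or $(\pm20,0)$ lies at heights between $1$ and $3$ above its vertex, apart from its keys, and within horizontal distance $71$ of it. Only corner keys and the first chain pin can enter this region, and both have been dealt with. A pin with shift $(\pm40,-1)$ occurs only on the top side of the picture. Its stem rests on a body beside the posts, its bar rests on the posts, and it stays within distance $91$ of the vertex, away from the north pegs. Chain pins lie at heights between $1$ and $3$, to the right of the pillar of their board.

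These ranges also show that the pins lie in the bounding box of the boards. By the choice of $o(a_{\mathrm{SW}})$ and $o(a_{\mathrm{NE}})$, the arrangement fits in the square exactly when $z=(z_1,z_2)$ satisfies
\[
 z_1+o(a_{\mathrm{SW}})\ge99U,\qquad z_1+o(a_{\mathrm{NE}})\le101U,\qquad0\le z_2\le198U.
\]
Let $\nu$ be the number of such $z$ with $z_1$ even, multiplied by the number of choices of the four outer windows. It is positive, and depends neither on the picture nor on $m$. The chains contribute the factor $s^{(m-1)^2}$, so the main term is $\nu s^{(m-1)^2}\pi(m)$.
\end{proof}

\section{Completeness of the Two Counts}\label{sec:complete}

Both counting identities have the form \eqref{eq:main}, so one reduction serves for both families.

\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:three}]
Let $T$ be $\{Q,D\}$ or $\{A,B,D\}$. The connectivity claims were proved in Sections~\ref{sec:two} and~\ref{sec:three}. Proposition~\ref{prop:easy} gives $g_T\in\SE\subseteq\SEXP$, and excludes families of one tile.

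Let $f\in\SEXP$, and let $m=m(x)$ be as in Theorem~\ref{thm:pictures}. By Theorem~\ref{thm:count-two} or Theorem~\ref{thm:count-three},
\[
 f(x)=\pi(m)=\left\lfloor\frac{g_T(pm+c)}{\nu\,s^{(m-1)^2}}\right\rfloor .
\]
The query $pm+c$ is computable in time polynomial in $|x|$. Given $x$ and an integer $y$, the postprocessor returns $0$ if $(m-1)^2$ exceeds the bit length of $y$, since the divisor then exceeds $y$. Otherwise the divisor has length $O(\log(y+2))$, and the postprocessor computes it and divides. This takes time polynomial in $|x|$ and the length of $y$.
\end{proof}

\section{Conclusion and Discussion}

The least number of tiles for which counting the tilings of a square is $\SEXP$-complete is exactly two, and this remains true for corner-connected tiles. For polyominoes, with or without holes, the least number is two or three. In both constructions one tile is the horizontal domino, so all of the computation is carried by the shapes of one or two large pieces.

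The case of two edge-connected tiles remains open. The tile $Q$ relies on threads that cross at corners, and the planar construction relies on a pin that differs from the board, so neither argument covers it. A natural special case is that of the monomino together with one polyomino, where the count is the number of packings of a square by translates of a single shape.

\begin{thebibliography}{99}\small

\bibitem{CX} Q.~Chen and B.~Xie, Counting square tilings with a fixed set of polyominoes is $\SEXP$-complete, arXiv:2610.42063 (2026).

\bibitem{DL} E.~D.~Demaine and S.~Langerman, Tiling the plane by a single disconnected polyomino is undecidable, arXiv:2612.35666 (2026).

\bibitem{GR} D.~Giammarresi and A.~Restivo, Two-dimensional languages, in \emph{Handbook of Formal Languages}, vol.~3, Springer, 1997, 215--267.

\bibitem{Golomb} S.~W.~Golomb, Tiling with sets of polyominoes, \emph{J. Combin. Theory} 9 (1970), 60--71.

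\bibitem{GI} D.~Gottesman and S.~Irani, The quantum and classical complexity of translationally invariant tiling and Hamiltonian problems, arXiv:0905.2419 (2009).

\bibitem{GT} R.~Greenfeld and T.~Tao, Undecidable translational tilings with only two tiles, or one nonabelian tile, \emph{Discrete Comput. Geom.} 70 (2023), 1652--1706.

\bibitem{Kim} Y.~Kim, Undecidability of tiling the plane with a set of 5 polyominoes, arXiv:2508.10067 (2025).

\bibitem{Krentel} M.~W.~Krentel, The complexity of optimization problems, \emph{J. Comput. System Sci.} 36 (1988), 490--509.

\bibitem{Ollinger} N.~Ollinger, Tiling the plane with a fixed number of polyominoes, in \emph{Proc. LATA 2009}, Springer, 638--647.

\bibitem{Pak} I.~Pak, Complexity problems in enumerative combinatorics, arXiv:1803.06636 (2018).

\bibitem{Stade} J.~Stade, Two tiling is undecidable, arXiv:2506.11628 (2025).

\bibitem{YS} C.~Yang and J.~Shen, Undecidability of tiling the plane by translations of two tiles, arXiv:2612.28486 (2026).

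\bibitem{Yang} J.~Yang, Rectangular tileability and complementary tileability are undecidable, arXiv:1212.3380 (2012).

\end{thebibliography}

\end{document}
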